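\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\thf}{\tfrac12}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sY}{\mathsf Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Optimal Error Term for\\ Triple Shifted Sums of Cusp Form Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

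\chapter{Introduction}

\section{Shifted Sums and the Spectrum}

Let $\Gamma=SL_2(\Z)$ and let $S_k$ be its space of holomorphic cusp forms of even weight $k\ge12$. For $f_i\in S_k$ write
\[
f_i(z)=\sum_{n\ge1}A_i(n)n^{\frac{k-1}2}e(nz),\qquad L(s,f_i)=\sum_{n\ge1}\frac{A_i(n)}{n^s},\qquad e(z)=e^{2\pi iz}.
\]
When a product of central values $L(\thf,f_i)$ is multiplied out, the terms off the diagonal form shifted convolution sums. For two factors, Selberg \cite{Sel} related these sums to the spectrum of the Laplacian. Later forms of this relation are due to Blomer and Harcos \cite{BH} and to Hoffstein and Hulse \cite{HH}, and Petrow \cite{Pet} evaluated long averages over the shift.

The sums that arise from three factors were introduced by Hulse \cite{Hul}. In them the three arguments run over the lattice points of a three-dimensional cone. Subsequent work on triple correlations, such as that of Lin \cite{Lin}, Singh \cite{Sin}, and Hulse, Kuan, Lowry-Duda and Walker \cite{HKLW}, treats sums in which the three arguments satisfy a linear equation. We know of no later estimate for the sums of \cite{Hul}. Our purpose is to find the best possible error term for them.

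\section{Triple Shifted Sums}

For $f_1,f_2,f_3\in S_k$, $\kappa\in\{0,k/2\}$ and a Schwartz function $w$ on $\R^3$, let
\[
S^\pm_\kappa(X;w)=\sum_{\substack{m,h,n\ge1\\ m>h,\ h\pm n>0}}
\frac{A_1(m-h)\overline{A_2(m)}A_3(h\pm n)}{\sqrt{(m-h)\,m\,(h\pm n)}}
\Big(1-\frac hm\Big)^{\kappa}\Big(1\pm\frac nh\Big)^{\kappa}
w\Big(\frac mX,\frac hX,\frac nX\Big).
\]
Only the values of $w$ on $[0,\infty)^3$ matter. We write $S^\pm_\kappa(X)$ when $w(m,h,n)=e^{-m-h-n}$ there. The main theorem of \cite{Hul} is
\begin{equation}\label{hulse}
S^\pm_{k/2}(X)=T^\pm_{f_1,f_2,f_3}(1-\tfrac k2,\tfrac k2,\thf-\tfrac k2)+O(X^{-1/2+\varepsilon}),
\end{equation}
where $T^\pm$ is a triple Dirichlet series. The corresponding problem for the uncoupled sums $S_0^\pm(X)$ is posed there and left open.

We give an explicit formula for all four sums. To state it, let
\[
u_j(z)=\sum_{n\ne0}\rho_j(n)\,2\sqrt y\,K_{it_j}(2\pi|n|y)e(nx),\qquad t_j>0,
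\]
be an orthonormal basis of Hecke--Maass cusp forms, each even or odd, with Hecke $L$-functions $L(s,u_j)$. Inner products are taken with $y^{-2}dx\,dy$. Let $\mc T$ be the set consisting of $0$ and the numbers $\pm t_j$. For $0\ne t\in\mc T$, let $\mc H_t$ be the span of the $u_j$ with $t_j=|t|$. We do not assume that it is one-dimensional. For $v\in\mc H_t$, define a form of weight $-k$ by
\[
v^\downarrow=\overline{\mathsf R_{k-2}\cdots\mathsf R_2\mathsf R_0\,\bar v},\qquad \mathsf R_p=iy\partial_x+y\partial_y+\tfrac p2 .
\]
Let $v_t$ be the orthogonal projection of $y^kf_1\overline{f_2}$ to $\mc H_t$, and put
\begin{gather}
U_t=\sum_{t_j=|t|}\overline{\rho_j(1)L(it,u_j)}\,u_j,\notag\\
\beta_t(f_1,f_2,f_3)=\frac{(-1)^{k/2}(4\pi)^{3k/2}\,\Gamma(2it)^2}{\Gamma(\frac k2)\Gamma(\frac k2+2it)\Gamma(\thf+it)\Gamma(k-\thf+it)}\,
\big\langle y^{k/2}f_3\,v_t^\downarrow,\,U_t\big\rangle .\label{beta}
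\end{gather}
Set
\begin{equation}\label{Phi}
\Phi_\kappa(\tau)=\sum_{0\ne t\in\mc T}\Gamma(it-\thf)\Big(\beta_t(f_1,f_2,f_3)+\one_{\kappa=0}\,2^{\frac12-it}\beta_t(f_3,f_2,f_1)\Big)e^{it\tau}.
\end{equation}
Finally, for $i=1,3$ let
\[
Q_i=\lim_{x\to\infty}\frac1x\sum_{n\le x}A_i(n)\overline{A_2(n)}=\frac3\pi\,\frac{(4\pi)^k}{\Gamma(k)}\,\langle y^{k/2}f_i,y^{k/2}f_2\rangle
\]
be the Rankin--Selberg constants, and put
\[
c^\pm_{k/2}=0,\qquad c_0^+=\thf Q_3L(\thf,f_1),\qquad c_0^-=-\thf Q_3L(\thf,f_1)-\thf Q_1L(\thf,f_3).
\]

\begin{mainthm}\label{A}
Fix $f_1,f_2,f_3\in S_k$, $\kappa\in\{0,k/2\}$ and a sign. The series \eqref{Phi} converges absolutely, and there is a constant $C_\kappa^\pm$ such that, for $X\ge2$,
\[
S^\pm_\kappa(X)=c_\kappa^\pm\log X+C_\kappa^\pm+\mc E^\pm_\kappa(X),\qquad \mc E_\kappa^\pm(X)\ll X^{-1/2}\log X .
\]
More precisely, there are coefficients $b_t$, $b_{t,t'}$ $(t,t'\in\mc T)$, decreasing faster than any power of their indices, such that for every $B>0$
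\begin{equation}\label{explicit}
X^{1/2}\mc E^\pm_\kappa(X)=\pm\Phi_\kappa(\log X)\log X+\sum_{t\ne t'}b_{t,t'}\frac{X^{it}-X^{it'}}{i(t-t')}+\sum_tb_tX^{it}+O\big(e^{-B\sqrt{\log X}}\big).
\end{equation}
In particular, $\mc E_\kappa^\pm(X)=\big(\pm\Phi_\kappa(\log X)+o(1)\big)X^{-1/2}\log X$.
\end{mainthm}

Comparison with \eqref{hulse} identifies $C^\pm_{k/2}$ as Hulse's special value; our proofs do not use \eqref{hulse}. The uncoupled sums differ from the coupled ones in that they need not converge. For example, they diverge when $f_1=f_2=f_3=f$ and $L(\thf,f)\ne0$.

One might expect the true error term to be $O(X^{-1/2})$. This is false: the bound in Theorem \ref{A} is attained.

\begin{mainthm}\label{B}
For every sufficiently large $k$ divisible by $4$ there are normalized Hecke eigenforms $f_1,f_2,f_3\in S_k$ such that, for both signs and both values of $\kappa$,
\[
\liminf_{X\to\infty}\frac{\mc E^\pm_\kappa(X)}{X^{-1/2}\log X}<0<\limsup_{X\to\infty}\frac{\mc E^\pm_\kappa(X)}{X^{-1/2}\log X}.
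\]
For these $k$ we have $\mc E^\pm_\kappa(X)=\Omega(X^{-1/2}\log X)$ for all triples outside a proper real algebraic subset of $S_k^3$.
\end{mainthm}

If the three rates of decay in the smoothing are allowed to vary, then the exponent $\thf$ is optimal in every weight and for every triple of eigenforms.

\begin{mainthm}\label{C}
Let $f_1,f_2,f_3\in S_k$ be any normalized Hecke eigenforms, and fix $\kappa$ and a sign. For $\mathbf x\in(0,\infty)^3$ let $w_{\mathbf x}(m,h,n)=e^{-x_1m-x_2h-x_3n}$. There is a constant $C(\mathbf x)$ with
\[
S_\kappa^\pm(X;w_{\mathbf x})-c_\kappa^\pm\log X-C(\mathbf x)\ll X^{-1/2}\log X .
\]
The left side is $\Omega(X^{-1/2})$ for all $\mathbf x$ outside the zero set of a nonzero real-analytic function.
\end{mainthm}

As in \cite{Hul}, we make one spectral expansion for the shift $h$ and another for the shift $n$. We make them for functions on $\Gamma\backslash SL_2(\R)$ rather than for Dirichlet series. Arbitrary smooth weights can then be put on the Fourier coefficients, as in \cite{BH}, and the coupling factors cause no difficulty. In Chapter 2 we expand horocycle averages by the differential equation method of Ratner \cite{Rat} and Burger \cite{Bur}; for noncompact quotients compare \cite{FF,Str,Edw}. From this we deduce an expansion for the sum of all positive, or all negative, Fourier coefficients of an automorphic function. In Chapter 3 we cut the cone into pieces. Near an edge of the cone the two expansions are convolved over all intermediate scales, and equal frequencies produce the factor $\log X$. In the notation of \cite{Hul}, the polar lines $s_1+\frac k2=\thf+it$ and $s_1+s_2=\thf+it$ meet at $s_2=\frac k2$. Chapter 4 contains the nonvanishing results and the proofs of the three theorems.

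We use Deligne's bound $A_i(n)\ll n^\varepsilon$, the bound $O(n^{7/64+\varepsilon})$ for the Hecke eigenvalues of the $u_j$ \cite{KS}, and the nonvanishing of $L(s,u_j)$ on $\re s=1$ \cite{JS}. We also use the classical zero-free region of $\zeta$, with its bound for $1/\zeta$, and the standard spectral theory of $\Gamma$ \cite{Bor,Iwa}. This includes Weyl's law and the fact that every Maass cusp form has eigenvalue greater than $\frac14$.

\section{Questions for Future Research}

The restriction on $k$ in Theorem \ref{B} should be necessary. Suppose that every $\mc H_t$ is one-dimensional, as is conjectured. Integration by parts then gives $\beta_t=(-1)^{k/2}\beta_t$, so $\Phi_\kappa=0$ when $k\equiv2\pmod4$. We will see that $U_t$ is odd, so $\Phi_\kappa$ also vanishes when $f_1=f_2=f_3$ is an eigenform. If moreover the gaps between the $t_j$ are bounded below by a fixed negative power of $t_j$, then \eqref{explicit} gives $\mc E^\pm_\kappa(X)\ll X^{-1/2}$ in these two cases.

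We have not computed the least admissible $k$ in Theorem \ref{B}. Nor have we shown that the particular point $\mathbf x=(1,1,1)$ avoids the exceptional set of Theorem \ref{C} for every triple.

\chapter{The Spectral Expansion of Horocycle Averages}

\section{Three Classes of Functions}

In this chapter we derive the two expansions from which the triple sums will be built. We first set up a notation for them. The letter $B$ always denotes an arbitrarily large constant.

Let $e_t(\tau)=e^{it\tau}\one_{\tau\ge0}$. Let $\mc A_0$ be the space of Borel functions $q$ on $\R$ with $\sup e^{B\sqrt{|\tau|}}|q(\tau)|<\infty$ for all $B$. Let $\mc A_2$ consist of the functions
\begin{equation}\label{class}
q=\sum_{t,t'\in\mc T}b_{t,t'}\,e_t*e_{t'}+\sum_{t\in\mc T}b_te_t+q_0,\qquad q_0\in\mc A_0,
\end{equation}
with rapidly decreasing coefficients. Let $\mc A_1$ consist of those with no double sum. Each class is a Fr\'echet space, as a quotient of the space of data on the right of \eqref{class}. We define $\mc A_1(\mc V)$ in the same way for functions with values in a Fr\'echet space $\mc V$.

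By dominated convergence, the numbers
\begin{align*}
[q]_t&:=b_t=\lim_{\sigma\downarrow0}\sigma\int_0^\infty q(\tau)e^{-(\sigma+it)\tau}d\tau&&(q\in\mc A_1),\\
\delta_t(q)&:=b_{t,t}=\lim_{\sigma\downarrow0}\sigma^2\int_0^\infty q(\tau)e^{-(\sigma+it)\tau}d\tau&&(q\in\mc A_2)
\end{align*}
depend only on $q$. For $\tau\ge0$ we have $|e_t*e_{t'}(\tau)|\le\tau$ and
\begin{equation}\label{ee}
e_t*e_t(\tau)=\tau e^{it\tau},\qquad e_t*e_{t'}(\tau)=\frac{e^{it\tau}-e^{it'\tau}}{i(t-t')}\quad(t\ne t').
\end{equation}
Dominated convergence therefore also gives
\begin{equation}\label{leading}
q(\tau)=\tau\sum_t\delta_t(q)e^{it\tau}+o(\tau)\qquad(q\in\mc A_2,\ \tau\to\infty).
\end{equation}

\begin{lemma}\label{conv}
\textup{(i)} Convolution is a continuous map $\mc A_0\times\mc A_i\to\mc A_i$. Convolution with $p\in\mc A_0$ multiplies $[q]_t$ or $\delta_t(q)$ by $\tilde p(t)=\int p(\nu)e^{-it\nu}d\nu$.

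\textup{(ii)} The translation $q\mapsto q(\cdot+\nu)$ is continuous on $\mc A_i$, with constants $e^{O(1+\sqrt{|\nu|})}$. It multiplies $[q]_t$ or $\delta_t(q)$ by $e^{it\nu}$.

\textup{(iii)} Let $q\in\mc A_1(\mc V)$ and let $T:\mc V\to\mc A_1$ be continuous and linear. Then
$q'(\tau)=\int_\R (Tq(\nu))(\tau-\nu)\,d\nu$
lies in $\mc A_2$, depends continuously on $q$, and satisfies $\delta_t(q')=[T[q]_t]_t$.
\end{lemma}

\begin{proof}
Since $\sqrt{|\tau|}$ is subadditive, (i) and (ii) hold for $\mc A_0$. The function $e_t*p-\tilde p(t)e_t$ is bounded at $\tau$ by $\int_{|\nu|\ge|\tau|}|p|$, so it lies in $\mc A_0$ uniformly in $t$. Using this once or twice gives (i). The function $e_t(\cdot+\nu)-e^{it\nu}e_t$ is bounded by $1$ and supported in $[-|\nu|,|\nu|]$. With (i), this gives (ii).

For (iii), write $q=\sum[q]_te_t+q_0$. The sum contributes $\sum_te_t*T[q]_t$, which has the stated diagonal coefficients. Write $Tq_0(\nu)=\sum_tp_t(\nu)e_t+p(\nu,\cdot)$. The $p_t$ lie in $\mc A_0$ and decrease rapidly with $t$, and $p(\nu,\tau)\ll e^{-B\sqrt{|\nu|}-B\sqrt{|\tau|}}$. By (i), $q_0$ contributes an element of $\mc A_1$.
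\end{proof}

\section{The Averages $I_y^\eta F$}

Let $G=PSL_2(\R)$, identify $\Gamma$ with its image in $G$, and let $\mu$ be the invariant probability measure on $\Gamma\backslash G$. Put
\[
\sE=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \sH=\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix},\qquad \sY=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
and $\bn(x)=\exp(x\sE)$, $\ba(y)=\exp(\sH\log y)$, $\bar\bn(x)=\exp(x\sY)$. The Lie algebra acts on functions by right differentiation. The Casimir operator is $\mathsf C=-\sH^2+\sH-\sE\sY$. Automorphic forms of even weight are regarded as functions on $\Gamma\backslash G$, with $\bn(x)\ba(y)$ corresponding to $x+iy$.

Let $\hgt(g)=\max_{\gamma\in\Gamma}\im(\gamma gi)$. Then $\hgt(gg')\ll\|g'\|^2\hgt(g)$, and $\hgt^{3/4}$ is integrable. For a fixed compact $\mc U\subset G$, the map $g'\mapsto\Gamma gg'$ is at most $O(\hgt(g))$-to-one on $\mc U$. Let $\mc C_a$ be the Fr\'echet space of smooth functions on $\Gamma\backslash G$ all of whose derivatives are $O(\hgt^a)$, and let $\mc S=\bigcap_a\mc C_a$. Multiplication is a continuous map $\mc S\times\mc C_1\to\mc S$.

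For $F\in\mc S$ the spectral decomposition reads
\begin{equation}\label{spec}
F=\mu(F)+\sum_\lambda\Pi_\lambda F+\int_{(1/2)}F_s\,ds,\qquad
F_s=c\sum_{p\in2\Z}\mu\big(F\,E_{-p}(\cdot,1-s)\big)E_p(\cdot,s).
\end{equation}
Here $c$ is an absolute constant, and $\Pi_\lambda$ is the projection to the cuspidal $\lambda$-eigenspace of $\mathsf C$. Each $\lambda$ equals $s(1-s)$ with $s=\thf+it_j$ or with an integer $s\ge6$, and the number of $\lambda$ up to a given size grows polynomially. The Eisenstein series are given for $\re s>1$ by
\[
2\zeta(2s)E_p(g,s)=\sum_{0\ne \xi\in\Z^2g}|\xi|^{-2s}e^{ip\arg \xi}.
\]

\begin{lemma}\label{pieces}
Every seminorm of $\Pi_\lambda F$ in $\mc C_{3/4}$ is $O((1+|\lambda|)^{-B})$. The function $\zeta(2s)\zeta(2-2s)F_s$ is holomorphic in $\frac14\le\re s\le\frac34$, and there its seminorms in $\mc C_{3/4}$ are $O((1+|s|)^{-B})$. The implied constants are continuous seminorms of $F\in\mc S$.
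\end{lemma}

\begin{proof}
The Sobolev inequality on $g\,\mc U$ gives $|\psi(g)|\ll\hgt(g)^{1/2}\sum_{\deg D\le2}\|D\psi\|_2$ for smooth $\psi$. Also $\|D\Pi_\lambda F\|_2\le|\lambda|^{-B}\|D\mathsf C^BF\|_2$ for integral $B$. This proves the first statement.

Let $\chi$ be a smooth cutoff equal to $1$ near $0$. Split the lattice sum with $\chi(|\xi|)$ and apply Poisson summation to the part weighted by $1-\chi(|\xi|)$. The zero frequency continues to a bounded function on the strip. After three integrations by parts, a dyadic piece $|\xi|\asymp N\gg1$ contributes $O((1+|p|+|s|)^3N^{3/2}(1+N|\xi'|)^{-3})$ to the frequency $\xi'$, for $\re s\ge\frac14$. The dual lattice is a rotation of $\Z^2g$, whose shortest vector has length $\hgt(g)^{-1/2}$. So in the strip
\[
\zeta(2s)E_p(g,s)\ll(1+|p|+|s|)^3\Big(1+\sum_{0\ne \xi\in\Z^2g}|\xi|^{-3/2}(1+|\xi|)^{-3/2}\Big)\ll(1+|p|+|s|)^3\hgt(g)^{3/4}.
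\]
A first derivative of $E_p$ is a combination of $E_p$ and $E_{p\pm2}$ with coefficients $O(1+|p|+|s|)$. Hence all seminorms in $\mc C_{3/4}$ grow polynomially. Integration by parts with $\mathsf C$ and with the rotation $\sE-\sY$ shows that $\zeta(2-2s)\mu(FE_{-p}(\cdot,1-s))$ decreases rapidly in $|p|+|s|$.
\end{proof}

For a Schwartz function $\eta$ on $\R$ and $n\in\Z$, put
\[
I^\eta_yF(g)=\int_\R\eta(x)F(g\bn(x)\ba(y))\,dx,\qquad \wh F(n;y)=\int_0^1F(\bn(x)\ba(y))e(-nx)\,dx .
\]

\begin{lemma}\label{bounded}
The map $(\eta,F)\mapsto I_y^\eta F$, for $F\in\mc C_{3/4}$, is continuous into $\mc C_1$, uniformly for $0<y\le y_0$.
\end{lemma}

\begin{proof}
We use the usual thickening argument, as in \cite{Edw}. If $b$ lies in a compact set of lower triangular matrices, then $\ba(y)^{-1}b\,\ba(y)$ is bounded. So for a fixed compact $\mc U\subset G$,
\[
\int_0^1\hgt(g\bn(x)\ba(y))^{3/4}dx\ll\int_{\mc U}\hgt(gg'\ba(y))^{3/4}dg'\ll\hgt(g)\,\mu(\hgt^{3/4}).
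\]
Replacing $g$ by $g\bn(j)$ and summing over $j\in\Z$ gives
\begin{equation}\label{sup}
I_y^\eta F(g)\ll\hgt(g)\,\sup_x(1+|x|)^4|\eta(x)|\;\sup|\hgt^{-3/4}F| .
\end{equation}
For $\mathsf Z$ in the Lie algebra, write $\mathrm{Ad}(\bn(-x))\mathsf Z=p_1(x)\sE+p_2(x)\sH+p_3(x)\sY$ with polynomials $p_i$. Then
\[
\mathsf Z\,I_y^\eta F=-I_y^{(p_1\eta)'}F+I_y^{p_2\eta}\sH F+y\,I_y^{p_3\eta}\sY F ,
\]
so \eqref{sup} bounds all derivatives as well.
\end{proof}

\begin{proposition}\label{horo}
Let $F\in\mc S$. The function $q(\tau)=\one_{\tau\ge0}\,e^{\tau/2}\big(I^\eta_{e^{-\tau}}F-\mu(F)\int\eta\big)$ lies in $\mc A_1(\mc C_1)$ and depends continuously on $(\eta,F)$. We have $[q]_0=0$, and for $t\ne0$ the coefficient $[q]_t$ depends on $F$ only through $\Pi_{1/4+t^2}F$. The same holds in $\mc A_1$ for
\[
q_{n,F}(\tau)=e^{\tau/2}\big(\wh F(n;e^{-\tau})-\one_{n=0}\,\mu(F)\big),
\]
with seminorms $O(1+|n|)$.
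\end{proposition}

\begin{proof}
Suppose first that $\psi\in\mc C_{3/4}$ and $\mathsf C\psi=s(1-s)\psi$. For $0<y\le1$ put $I(y)=I^\eta_y\psi$ and $J(y)=I_y^{\eta'}\sY\psi$. Both are bounded in $\mc C_1$. Since $I^\eta_y\sH=y\partial_yI^\eta_y$ and $I^\eta_y\sE=-yI_y^{\eta'}$, we have
\[
(y\partial_y-s)(y\partial_y-1+s)I=yJ .
\]
If $\frac14\le\re s\le\frac34$ and $s\ne\thf$, the solution is
\begin{gather}
I(y)=c_sy^s+c_{1-s}y^{1-s}+\frac1{2s-1}\int_0^y\big((y/x)^s-(y/x)^{1-s}\big)J(x)\,dx,\label{ode}\\
c_s=\frac1{2s-1}\Big(I_1^\eta(\sH-1+s)\psi-\int_0^1x^{-s}J(x)\,dx\Big),\notag
\end{gather}
and the last term of \eqref{ode} is $O(y/|2s-1|)$. If $s\ge6$, then $I^*=(y\partial_y-s)I$ is bounded, so $I^*(y)=\int_0^y(x/y)^{s-1}J(x)\,dx=O(y)$. In that case
\[
I(y)=y^sI(1)-\int_y^1(y/x)^sI^*(x)\frac{dx}x=O(y).
\]

Apply this to each term of \eqref{spec} and use Lemma \ref{pieces}. The cuspidal part gives $\sum_{t\ne0}b_ty^{1/2-it}+O(y)$, with $b_t$ rapidly decreasing in $\mc C_1$. In the continuous part the zero of $F_s$ at $s=\thf$ cancels the factor $1/(2s-1)$. So this part gives
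\[
\int_{(1/2)}c_sy^s\,ds+\int_{(1/2)}c_{1-s}y^{1-s}\,ds+O(y),
\]
where both coefficients are formed from $\psi=F_s$. For a small $c'>0$ they are holomorphic and rapidly decreasing in $|\re s-\thf|\le c'/\log(3+|\im s|)$. Move the first contour to the right boundary of this region and the second to the left boundary. With $y=e^{-\tau}$ we have
\[
y^{c'/\log(3+|\im s|)}(3+|\im s|)^{-B}\le e^{-2\sqrt{c'B\tau}},
\]
so both integrals contribute elements of $\mc A_0$ to $q$.

For $q_{n,F}$, take $\eta(x)=\eta_0(x)e(-nx)$, where $\eta_0\in C_c^\infty(\R)$ and $\sum_j\eta_0(x+j)=1$, and evaluate at $g=1$. No derivative in $g$ is needed. By \eqref{sup} the bounds involve only $\eta$ and $\eta'$, so they are $O(1+|n|)$. For $\tau<0$ we have trivially $q_{n,F}(\tau)\ll e^{\tau/2}$.
\end{proof}

We write $\Lambda_{t,n}(F)=[q_{n,F}]_t$. This is the coefficient of $y^{1/2-it}$ in $\wh F(n;y)$. Cusp forms have no constant term, so $\Lambda_{t,0}=0$.

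\section{The Sums $Z^\pm(F;y)$}

We now sum over all Fourier coefficients of one sign. Put
\[
Z^\pm(F;y)=\sum_{\pm n>0}\wh F(n;y),\qquad (\mc Z^\pm F)(\tau)=e^{\tau/2}\big(Z^\pm(F;e^{-\tau})+\thf\mu(F)\big).
\]
A main term analogous to $-\thf\mu(F)$ occurs in \cite{Pet}.

\begin{proposition}\label{half}
The maps $\mc Z^\pm:\mc S\to\mc A_1$ are continuous, and $[\mc Z^\pm F]_t=\pm\mc D_t(F)$, where
\[
\mc D_0(F)=\frac1{2\pi i}\int_0^\infty\wh{\sY F}(0;y)\frac{dy}{\sqrt y},\qquad
\mc D_t(F)=\sum_{n\ne0}\omega_{t,n}\Lambda_{t,n}(F)\quad(t\ne0).
\]
The numbers $\omega_{t,n}\ll_t|n|^{-3}$ are independent of $F$. If $F$ has weight $0$ and $t\ne0$, then
\begin{equation}\label{D}
\mc D_t(F)=\pi^{-it}\Gamma(it)\langle F,U_t\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Since $\wh F(n;y)\ll(ny)^{-2}$, the range $y\ge1$ is harmless. Let $y\le1$ and $\varphi(x)=F(\bn(x)\ba(y))$. Then
\[
Z^\pm(F;y)=\thf\varphi(0)-\thf\wh F(0;y)\pm\frac1{2i}\,\mathrm{p.v.}\!\int_{-1/2}^{1/2}\varphi(x)\cot(\pi x)\,dx .
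\]
For $|x|\le y$ the point $\bn(x)\ba(y)$ has height $\gg1/y$, so $\varphi$ and $\varphi'$ are $O(y^B)$ there. The term $\wh F(0;y)$ is covered by Proposition \ref{horo}. Let $\chi\in C_c^\infty((-\thf,\thf))$ be even and equal to $1$ near $0$. The function $\cot(\pi x)-\chi(x)/\pi x$ extends to a smooth odd periodic function. Its contribution is a combination of the $\wh F(n;y)$, $n\neq0$, with rapidly decreasing coefficients, so it is covered too. It remains to treat $\mathrm{p.v.}\int\chi(x)\varphi(x)\,dx/x$.

Left multiplication by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ gives
\[
\varphi(x)=F\big(g_x\,\bar\bn(y/x)\big),\qquad g_x=\bn(-1/x)\,\ba(y/x^2).
\]
For $|x|\ge y$, Taylor's formula yields
\[
\varphi(x)=F(g_x)+\frac yx\,\sY F(g_x)+O\Big(\frac{y^2}{x^2}\Big(1+\frac y{x^2}\Big)^{-B}\Big).
\]
The error contributes $O(y)$ to the integral. The first two terms may be integrated over $|x|\le y$ as well, at a cost $O(y^B)$. Expand them in Fourier series and put $\xi=1/x$. Up to $O(y)$, the integral becomes
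\begin{equation}\label{dual}
\sum_{n\in\Z}\int_\R\chi(1/\xi)\,e(-n\xi)\Big(\frac1\xi\wh F(n;y\xi^2)+y\,\wh{\sY F}(n;y\xi^2)\Big)d\xi .
\end{equation}
For $n=0$ the first term is odd in $\xi$, and the second gives $2\pi i\,\mc D_0(F)\sqrt y+O(y)$.

For $n\ne0$, integrate by parts three times, using $\partial_\xi\wh F(n;y\xi^2)=\frac2\xi\wh{\sH F}(n;y\xi^2)$. The second term gives $O(y|n|^{-3})$. With $y=e^{-\tau}$, the first gives
\[
\frac{\sqrt y}{n^3}\sum_{j=0}^3\int_{|\xi|\ge2}\chi_j(\xi)\,e(-n\xi)\,q_{n,\sH^jF}(\tau-2\log|\xi|)\,d\xi ,
\]
with fixed functions $\chi_j(\xi)\ll|\xi|^{-3}$. Each integral is the convolution of $q_{n,\sH^jF}$ with a function that is $O(e^{-|\nu|})$ uniformly in $n$. By Proposition \ref{horo} and Lemma \ref{conv}(i), the $n$-th term of \eqref{dual} is $\sqrt y$ times an element of $\mc A_1$ with seminorms $O(n^{-2})$. We may therefore sum over $n$. Integration by parts in the definition of $[\,\cdot\,]_t$ gives $\Lambda_{t,n}(\sH F)=(\thf-it)\Lambda_{t,n}(F)$, so $\mc D_t$ has the stated form.

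In particular, for $t\neq0$ the value $\mc D_t(F)$ depends only on $\Pi_{1/4+t^2}F$. It is thus enough to check \eqref{D} for $F=u_j$ with $t_j=|t|$. By Mellin inversion,
\[
Z^+(u_j;y)=\frac{\rho_j(1)\sqrt y}{4\pi i}\int_{(2)}\Gamma\Big(\frac{s+it}2\Big)\Gamma\Big(\frac{s-it}2\Big)L(s,u_j)(\pi y)^{-s}ds .
\]
Move the contour to $\re s=-1$. The pole at $s=it$ contributes $\pi^{-it}\Gamma(it)\rho_j(1)L(it,u_j)y^{1/2-it}$, as required.
\end{proof}

\chapter{Expanding the Triple Sums}

\section{Weighted Cusp Forms}

In this chapter we express $S^\pm_\kappa(X;w)$ through $I^\eta_y$ and $Z^\pm$. Put
\[
\alpha_1(r)=\frac{A_1(r)}{\sqrt r},\qquad\alpha_2(r)=\frac{\overline{A_2(r)}}{\sqrt r},\qquad\alpha_3(r)=\frac{A_3(r)}{\sqrt r},\qquad(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,1),
\]
and $W^\circ(x)=x^{k/2}e^{-2\pi x}$. For $W=W^\circ$, and for every $W\in C_c^\infty((0,\infty))$, there is $\phi_i[W]\in\mc S$ with
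\[
\phi_i[W](\bn(x)\ba(y))=\sum_{r\ge1}\alpha_i(r)W(ry)e(\epsilon_irx).
\]
For $W^\circ$ these are the forms $y^{k/2}f_1$, $y^{k/2}\overline{f_2}$ and $y^{k/2}f_3$. For compactly supported $W$ take $\phi_i[W]=I_1^\eta\phi_i[W^\circ]$, where $\int\eta(x)e(\epsilon_i\xi x)\,dx$ is $W(\xi)/W^\circ(\xi)$ for $\xi>0$ and zero otherwise. As $\eta$ is a Schwartz function, $\phi_i[W]$ lies in $\mc S$ and depends continuously on $W$. Evaluation at $\ba(1/R)$ gives
\begin{equation}\label{smooth}
\sum_r\alpha_i(r)W(r/R)\ll R^{-B}.
\end{equation}
Letting $y\to0$ in the constant term of a product, we get from Proposition \ref{horo} that
\begin{equation}\label{RS}
\mu(\phi_1[W_1]\phi_2[W_2])=Q_1\int_0^\infty W_1(x)W_2(x)\frac{dx}x .
\end{equation}
If each $\psi_i$ is a right translate of $\phi_i[W^\circ]$, then
\begin{equation}\label{meanzero}
\mu(\psi_1\psi_2\psi_3)=0 .
\end{equation}
Indeed, by invariance we may suppose that $\psi_2=\phi_2[W^\circ]$, which has weight $-k$. The functions $\psi_1,\psi_3$ lie in holomorphic discrete series of lowest weight $k$, so their product contains only weights at least $2k$. Averages of such triple products have mean zero as well.

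We will often \emph{separate variables}, in the following sense. Let a smooth function be supported in a fixed compact subset of a product of open intervals. Expand it in a Fourier series and multiply by a cutoff in each variable. This writes it as a sum of products of functions of one variable, with rapidly decreasing coefficients and polynomially growing seminorms. So an expansion that is multilinear and continuous in the factors extends to all such functions.

\section{Changing the Weight Function}

Put $\mc M_t(P)=\int_0^\infty P(x)x^{-1/2+it}\,dx/x$. The next lemma lets us compute $\Lambda_{t,n}$ and $\mc D_t$ on products by passing to classical forms.

Fix sequences $\alpha(r)\ll r^{-1/2+\varepsilon}$ and $\alpha_*(h)\ll h^{-1/4}$. We say that $(\phi,\psi)\in\mc S\times\mc C_1$ has \emph{profile} $P=WW_*$ if
\[
\wh\phi(r;y)=\one_{r\ge1}\,\alpha(r)W(ry)\quad(r\in\Z),\qquad\wh\psi(-h;y)=\alpha_*(h)W_*(hy)\quad(h\ge1),
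\]
where $W(x)\ll\min(x^2,x^{-2})$ and both $W_*(x)$ and $xW_*'(x)$ are bounded.

\begin{lemma}\label{profile}
Suppose that $(\phi,\psi)$ and $(\tilde\phi,\tilde\psi)$ have profiles $P$ and $\tilde P$ for the same two sequences. Then for $t,n\ne0$,
\[
\Lambda_{t,n}(\phi\psi)\,\mc M_t(\tilde P)=\Lambda_{t,n}(\tilde\phi\tilde\psi)\,\mc M_t(P).
\]
The same identity holds with $\mc D_t$ in place of $\Lambda_{t,n}$.
\end{lemma}

\begin{proof}
Let $y\le1$. In $\wh{\phi\psi}(n;y)=\sum_r\wh\phi(r;y)\wh\psi(n-r;y)$, the terms with $r\le2|n|$ are $O_n(y)$. In the others, $W_*((r-n)y)=W_*(ry)+O_n(1/r)$. Hence
\[
\wh{\phi\psi}(n;y)=\sum_{r>2|n|}\alpha(r)\alpha_*(r-n)P(ry)+O_n(y^{3/4-\varepsilon}).
\]
Let $N(s)$ be the Mellin transform of the sum on the right, over all $y>0$. For $\thf<\re s<1$ it is the product of a Dirichlet series independent of $P$ and $M(s)=\int_0^\infty P(x)x^{s-1}dx$. With the corresponding notation for the second pair, $N\tilde M=\tilde NM$. By Proposition \ref{horo}, $N$ is holomorphic in $-\thf<\re s<1$, and $\sigma N(-\thf+it+\sigma)\to\Lambda_{t,n}(\phi\psi)$ as $\sigma\downarrow0$. This proves the first identity. The second follows from Proposition \ref{half}.
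\end{proof}

We record the formulas for the classical forms. Let $W_{\lambda,it}$ be the Whittaker function and let $\gamma(s)=\Gamma(s+\thf+it)\Gamma(s+\thf-it)$. If $v\in\mc H_t$ has coefficients $\rho(n)$, then $\wh v(n;y)=\rho(n)|n|^{-1/2}W_{0,it}(4\pi|n|y)$. The recurrences for $W_{\lambda,it}$ give, for $h\ge1$,
\begin{equation}\label{lower}
\wh{v^\downarrow}(-h;y)=(-1)^{k/2}\frac{\rho(-h)}{\sqrt h}W_{\frac k2,it}(4\pi hy),\qquad
\wh{v^\downarrow}(h;y)=\frac{\gamma(\frac k2)}{\gamma(0)}\frac{\rho(h)}{\sqrt h}W_{-\frac k2,it}(4\pi hy).
\end{equation}
From \cite[7.621]{GR} we have
\begin{equation}\label{mellinW}
\int_0^\infty e^{-x/2}W_{\lambda,it}(x)x^{s}\frac{dx}x=\frac{\gamma(s)}{\Gamma(s+1-\lambda)},\qquad
\int_0^\infty e^{x/2}W_{-\nu,it}(x)x^{s}\frac{dx}x=\frac{\gamma(s)\Gamma(\nu-s)}{\gamma(\nu)},
\end{equation}
for $\re s>-\thf$ and for $-\thf<\re s<\nu$ respectively.

\section{The Edge Sums}

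Let $\Theta$ be one of the functions
\[
\Theta^+_\kappa(x)=x^{-\kappa}\one_{0<x<1},\qquad\Theta^-_\kappa(x)=x^{-\kappa}\one_{x>1},\qquad\Theta^+_*(x)=\one_{x<1}
\]
on $\R$, and let $\pm$ be its superscript. Put $\theta=-\thf$ for $\Theta_0^-$, $\theta=\thf$ for $\Theta_*^+$, and $\theta=0$ otherwise. For $W\in C_c^\infty((0,\infty)^2\times\R)$ let
\[
\Sigma(X)=\sum_{l,m,r\ge1}\alpha_1(l)\alpha_2(m)\alpha_3(r)\,\Theta\Big(\frac{m-l}r\Big)W\Big(\frac lX,\frac mX,\frac rX\Big).
\]

\begin{proposition}\label{edge}
We have
\[
\Sigma(e^\tau)=\theta\,Q_1L(\thf,f_3)\int_0^\infty W(x,x,0)\frac{dx}x+e^{-\tau/2}q(\tau),
\]
where $q\in\mc A_2$ depends continuously on $W$. Moreover $\delta_0(q)=0$, and for $t\ne0$
\[
\delta_t(q)=\pm\beta_t(f_1,f_2,f_3)\,\mc M_t\big(W(x,x,0)\big).
\]
\end{proposition}

\begin{proof}
Separating variables, we may take $W=W_1\otimes W_2\otimes W_3$ with $W_1,W_2\in C_c^\infty((0,\infty))$ and $W_3\in C_c^\infty(\R)$. With $V=\phi_1[W_1]\phi_2[W_2]$ we have
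\[
\Sigma(X)=\sum_{r\ge1}\sum_{h\in\Z}\alpha_3(r)W_3(r/X)\,\wh V(-h;1/X)\,\Theta(h/r).
\]
This is bounded for $X\le1$, so only $X\ge1$ matters. Choose $\omega\in C_c^\infty((\thf,2))$ agreeing near $1$ with the power of $x$ that occurs in $\Theta$. Then
\[
\Theta=\Theta_1+\Theta_2+\Theta_3,\qquad\Theta_3(x)=\omega(x)\one_{\pm(1-x)>0}.
\]
Here $\Theta_1$ is $\one_{x>0}$ for $\Theta_0^-$, is $\one_{x\le0}$ for $\Theta_*^+$, and is $0$ otherwise. The function $\Theta_2$ vanishes for $x\le0$. For $x>0$ it is smooth and satisfies $(x\partial_x)^j\Theta_2(x)\ll_j x^{-k/2}$.

\smallskip
\emph{The part $\Theta_1$.} Here the sum factors. By Mellin inversion the sum over $r$ is $W_3(0)L(\thf,f_3)+O(1/X)$. If $\Theta_1\ne0$, the sum over $h$ is $Z^-(V;1/X)$ or $\wh V(0;1/X)+Z^+(V;1/X)$. By Propositions \ref{horo} and \ref{half}, it equals $\theta\mu(V)$ plus $X^{-1/2}$ times an element of $\mc A_1$. By \eqref{RS}, we get the stated main term and a contribution to $q$ in $\mc A_1$.

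\smallskip
\emph{The part $\Theta_2$.} Fix $h\ge1$ and split the sum over $r$ by a smooth dyadic partition. For $r\asymp R$, all derivatives $(r\partial_r)^j$ of $\Theta_2(h/r)$ are $O((R/h)^{k/2})$, and those of $W_3(r/X)-W_3(0)$ are $O(R/X)$. So \eqref{smooth} gives
\[
\sum_r\alpha_3(r)W_3(r/X)\Theta_2(h/r)=W_3(0)d_h+O(h^{-k/2}X^{-1}),\qquad d_h\ll h^{-k/2},
\]
with $d_h$ independent of $X$. The seminorms of $q_{-h,V}$ are $O(h)$, and $k/2\ge6$. We may therefore sum over $h$, and the contribution to $q$ again lies in $\mc A_1$.

\smallskip
\emph{The part $\Theta_3$.} Insert $1=\int_0^\infty\chi(r/R)\,dR/R$, where $\chi\in C_c^\infty((1,2))$ and $\int\chi(x)\,dx/x=1$. In the variables $x_1=r/R$, $x_2=h/R$ and $x_3=R/X$, the smooth weight is
\begin{equation}\label{wt}
\chi(x_1)\,\omega(x_2/x_1)\,W_3(x_1x_3)\in C_c^\infty((0,\infty)^2\times\R).
\end{equation}
Separate variables again, and replace it by $W_4(x_1)W_5(x_2)W_6(x_3)$. Define $\eta$ by $\int\eta(x)e(-\xi x)\,dx=W_5(\xi)$. Then $\int\eta=0$, and
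\begin{equation}\label{filter}
\wh{I^\eta_{y'}V}(-h;y)=W_5(hy)\,\wh V(-h;yy').
\end{equation}
The sum to be treated is therefore
\[
\int_0^\infty W_6(R/X)\,Z^\pm\big(\phi_3[W_4]\cdot I^\eta_{R/X}V;\,1/R\big)\frac{dR}R .
\]
Put $p(\nu)=W_6(e^{-\nu})\,e^{\nu/2}\,\phi_3[W_4]\cdot I^\eta_{e^{-\nu}}V$. By \eqref{meanzero}, $\mu(p(\nu))=0$. With $X=e^\tau$ and $R=e^{\tau-\nu}$, the integral becomes
\[
e^{-\tau/2}\int_\R\big(\mc Z^\pm p(\nu)\big)(\tau-\nu)\,d\nu .
\]
The factor $W_6(e^{-\nu})$ vanishes for large negative $\nu$ and equals $W_6(0)+O(e^{-\nu})$ for $\nu\ge0$. So Lemma \ref{bounded} and Proposition \ref{horo} show that $p\in\mc A_1(\mc S)$. We have $[p]_t=W_6(0)\phi_3[W_4]\psi_t$, where $\psi_t\in\mc C_1$ is the coefficient of $y^{1/2-it}$ in $I^\eta_yV$, and $\psi_0=0$. By Proposition \ref{half} and Lemma \ref{conv}(iii), the contribution to $q$ lies in $\mc A_2$. Its diagonal coefficients are $\pm W_6(0)\,\mc D_t(\phi_3[W_4]\psi_t)$.

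\smallskip
\emph{The diagonal coefficients.} Let $t\ne0$ and let $\rho(n)$ be the coefficients of $v_t$. The behaviour of $K_{it}$ at $0$ gives $\Lambda_{t,-h}(y^kf_1\overline{f_2})=\rho(-h)\Gamma(it)(\pi h)^{-it}$. Put
\begin{align*}
M_1&=\mc M_t\big(W^\circ(x)^2\big)=(4\pi)^{\frac12-k-it}\,\Gamma(k-\thf+it),\\
M_2&=\mc M_t\big(W^\circ(x)W_{\frac k2,it}(4\pi x)\big)=(4\pi)^{\frac{1-k}2-it}\,\frac{\Gamma(\frac k2)\Gamma(\frac k2+2it)}{\Gamma(\thf+it)},
\end{align*}
where we used \eqref{mellinW}. Both are nonzero. Lemma \ref{profile} compares $V$ with $y^kf_1\overline{f_2}$. Together with \eqref{filter} it gives, for $h\ge1$,
\[
\wh{\psi_t}(-h;y)=W_5(hy)y^{\frac12-it}\Lambda_{t,-h}(V)
=\pi^{-it}\Gamma(it)\frac{\mc M_t(W_1W_2)}{M_1}\cdot\frac{\rho(-h)}{\sqrt h}(hy)^{\frac12-it}W_5(hy).
\]
By \eqref{lower}, the same lemma now compares $\phi_3[W_4]\psi_t$ with $y^{k/2}f_3v_t^\downarrow$. The latter has weight $0$, so \eqref{D} applies to it. We obtain
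\[
\mc D_t(\phi_3[W_4]\psi_t)=\frac{(-1)^{k/2}\pi^{-2it}\Gamma(it)^2}{M_1M_2}\big\langle y^{k/2}f_3v_t^\downarrow,U_t\big\rangle\cdot\mc M_t(W_1W_2)\int_0^\infty W_4(x)W_5(x)\frac{dx}x .
\]
By the duplication formula, the factor before the dot is $\beta_t(f_1,f_2,f_3)$. Finally, we undo the second separation of variables. This turns $W_6(0)\int W_4W_5\,dx/x$ into the integral of \eqref{wt} along $(x,x,0)$ against $dx/x$, which is $W_3(0)$.
\end{proof}

\section{The Full Cone}

\begin{proposition}\label{general}
For every Schwartz function $w$ there is a constant $C(w)$ such that
\[
S^\pm_\kappa(e^\tau;w)=c_\kappa^\pm\,w(0)\,\tau+C(w)+e^{-\tau/2}q_w(\tau).
\]
Here $w\mapsto q_w\in\mc A_2$ is continuous and linear, and $\delta_0(q_w)=0$. For $w=e^{-m-h-n}$ we have $\sum_t\delta_t(q_w)e^{it\tau}=\pm\Phi_\kappa(\tau)$, term by term.
\end{proposition}

\begin{proof}
Put $l=m-h$ and $r=h\pm n$, and let $W$ be the weight expressed in the coordinates $(l,m,r)$. The sum is
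\begin{equation}\label{cone}
\sum_{\substack{l,m,r\ge1,\ m>l\\ \pm(l+r-m)>0}}\alpha_1(l)\alpha_2(m)\alpha_3(r)\Big(\frac{lr}{m(m-l)}\Big)^\kappa W\Big(\frac lX,\frac mX,\frac rX\Big).
\end{equation}
Suppose first that $W$ is supported in a fixed compact set not containing $0$. By a partition of unity we may assume that it is supported in a small neighbourhood of a nonzero point $(l_0,m_0,r_0)$ of the closed cone of summation. There are four cases.

\begin{enumerate}
\item \emph{$m_0\ne l_0+r_0$.} For the sign $+$ we have $r_0>0$, and the conditions of summation involving $r$ hold automatically. The sum over $r$ is then of the form \eqref{smooth}. For the sign $-$ we have $m_0>l_0$, and the same is true of the sum over $m$. So \eqref{cone} is $O(X^{-B})$.

\item \emph{$m_0=l_0+r_0$ with $l_0,r_0>0$.} The condition $m>l$ holds automatically and the coupling factor is smooth. After separating variables, \eqref{cone} becomes $Z^\pm(F;1/X)$ with $F=\phi_1[W_1]\phi_2[W_2]\phi_3[W_3]$. By \eqref{meanzero} and Proposition \ref{half}, this is $X^{-1/2}$ times an element of $\mc A_1$.

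\item \emph{$r_0=0$ and $m_0=l_0$.} This is Proposition \ref{edge} with $\Theta=\Theta_\kappa^\pm$ and the weight $(l/m)^\kappa W$.

\item \emph{$l_0=0$ and $m_0=r_0$.} The condition $m>l$ holds automatically. The coupling factor is smooth, and it vanishes at $l=0$ if $\kappa=k/2$. Absorb it in the weight. Then apply Proposition \ref{edge} with $(f_1,l)$ and $(f_3,r)$ interchanged, taking $\Theta=\Theta_*^+$ or $\Theta_0^-$ according to the sign.
\end{enumerate}

Thus for $X=e^\tau$ the sum \eqref{cone} equals $c(W)+e^{-\tau/2}q(\tau)$, with $q\in\mc A_2$ continuous in $W$. If $\kappa=k/2$, then $c(W)=0$. If $\kappa=0$, then
\[
c(W)=\pm\thf Q_3L(\thf,f_1)\int_0^\infty W(0,x,x)\frac{dx}x-\frac{1\mp1}4\,Q_1L(\thf,f_3)\int_0^\infty W(x,x,0)\frac{dx}x .
\]
In both cases $\delta_0(q)=0$, and for $t\ne0$
\[
\delta_t(q)=\pm\beta_t(f_1,f_2,f_3)\mc M_t\big(W(x,x,0)\big)\pm\one_{\kappa=0}\,\beta_t(f_3,f_2,f_1)\mc M_t\big(W(0,x,x)\big).
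\]

These statements extend to every Schwartz function $W$ with $W(0)=0$. Indeed, write $W=\sum_{j\in\Z}W^{(j)}(2^{-j}\,\cdot)$, where the $W^{(j)}$ are supported in a fixed spherical shell and have seminorms $O(2^{-|j|})$. The corresponding series $\sum_j2^{-j/2}q^{(j)}(\cdot+j\log2)$ converges in $\mc A_2$ by Lemma \ref{conv}(ii).

For general $w$, the derivative of $S^\pm_\kappa(e^\tau;w)$ in $\tau$ is $S^\pm_\kappa(e^\tau;w^*)$, where $w^*=-(m\partial_m+h\partial_h+n\partial_n)w$. This weight vanishes at $0$, and its integral against $dx/x$ along any ray is $w(0)$. So the derivative equals $c^\pm_\kappa w(0)+e^{-\tau/2}q(\tau)$ with $q$ as above. Integration gives the proposition with
\[
q_w(\tau)=-\int_\tau^\infty e^{(\tau-\nu)/2}q(\nu)\,d\nu .
\]
By Lemma \ref{conv}(i), $q_w\in\mc A_2$ and $\delta_t(q_w)=\delta_t(q)/(it-\thf)$. For $w=e^{-m-h-n}$, the restrictions of $w^*$ to the edges $(l,m,r)=(x,x,0)$ and $(0,x,x)$ are $xe^{-x}$ and $2xe^{-2x}$. Their images under $\mc M_t$ are $\Gamma(\thf+it)$ and $2^{1/2-it}\Gamma(\thf+it)$. This gives \eqref{Phi}.
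\end{proof}

\chapter{The Size of the Error Term}

\section{The First Fourier Coefficient}

In this chapter we show that the secondary terms do not vanish identically. Both arguments use the following lemma.

\begin{lemma}\label{first}
If $F\in L^2(\Gamma\backslash\mathbb H)$ and $\wh F(-1;y)=0$ for almost all $y$, then $F$ is orthogonal to the continuous spectrum.
\end{lemma}

\begin{proof}
Such $F$ form a closed subspace. It is stable under the integral operators attached to compactly supported point-pair invariants, because these commute with horizontal translations. These operators generate the von Neumann algebra of the Laplacian, so the subspace is stable under all spectral projections. Let $\tilde F(t)$ be the Eisenstein coefficient of $F$. For all $0<a<b$ the subspace then contains $\int_a^b\tilde F(t)E_0(z,\thf+it)\,dt$. The Fourier coefficient of index $-1$ at $y=1$ gives
\[
\int_a^b\tilde F(t)\,\frac{\pi^{it}K_{it}(2\pi)}{\Gamma(\thf+it)\zeta(1+2it)}\,dt=0 .
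\]
The fraction has isolated zeros, so $\tilde F=0$ almost everywhere.
\end{proof}

\section{The Coefficient of the Logarithm}

Put $\epsilon=0$ or $1$ according as $u_j$ is even or odd. The function
\[
\pi^{-s}\Gamma\Big(\frac{s+\epsilon+it_j}2\Big)\Gamma\Big(\frac{s+\epsilon-it_j}2\Big)L(s,u_j)
\]
is entire, and invariant up to sign under $s\mapsto1-s$. For even $u_j$ this forces $L(\pm it_j,u_j)=0$. For odd $u_j$ it shows that $L(\pm it_j,u_j)$ is a nonzero multiple of $L(1\mp it_j,u_j)\ne0$. So $U_t$ is always odd, and it is nonzero exactly when $\mc H_t$ contains a nonzero odd form. Such $t$ exist, since the odd part of $L^2(\Gamma\backslash\mathbb H)$ is cuspidal.

\begin{proposition}\label{nonzero}
Fix $t$ with $U_t\ne0$. For every sufficiently large $k$ divisible by $4$, the form $\beta_t$ is not identically zero on $S_k^3$.
\end{proposition}

\begin{proof}
We first show that for large $k$ the projections of the functions $y^kf_1\overline{f_2}$ span $\mc H_t$. Let $z_0$ be a non-elliptic point. Consider the multiple of the reproducing kernel given by
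\[
f(z)=\sum_{\gamma\in\Gamma}\Big(\frac{2\sqrt{\im z_0}}{(\gamma z-\bar z_0)(cz+d)}\Big)^k\in S_k,
\]
where $(c,d)$ is the bottom row of $\gamma$. After multiplication by $y^{k/2}$, the term $\gamma$ has absolute value $\cosh(\thf\operatorname{dist}(\gamma z,z_0))^{-k}$. The sum of these values for $k=4$ is bounded in $z$. On the Dirichlet domain centred at $z_0$, the distances with $\gamma\ne1$ are bounded below, so these terms are together exponentially small in $k$. The square of the absolute value of the term $\gamma=1$ has integral $\asymp1/k$ and concentrates at $z_0$. Hence the probability measure proportional to $y^{k-2}|f|^2dx\,dy$ tends to the point mass at $z_0$. Now use $\dim\mc H_t$ points $z_0$ whose evaluation functionals on $\mc H_t$ are independent. The corresponding projections are independent for large $k$.

It is therefore enough to find $v\in\mc H_t$ and $f_3\in S_k$ with $\langle y^{k/2}f_3v^\downarrow,U_t\rangle\ne0$. Take $v=\overline{U_t}$, with coefficients $\rho(n)=-\rho(-n)\ll|n|^{1/2}$. Let $f_3$ be the first Poincar\'e series of weight $k$, and put $j=k/2$. Unfolding and \eqref{lower} give
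\begin{align*}
\langle y^{j}f_3v^\downarrow,U_t\rangle&=\int_0^\infty y^{j-1}e^{-2\pi y}\,\wh{v^\downarrow v}(-1;y)\frac{dy}y\\
&=\frac{(4\pi)^{1-j}}{\gamma(0)}\sum_{m\ge1}\frac{\rho(m)\rho(-m-1)}{\sqrt{m(m+1)}}\big((-1)^jJ_0(m)+J_j(m)\big),
\end{align*}
where
\[
J_\nu(m)=\gamma(\nu)\int_0^\infty x^{j-1}e^{-x/2}\,W_{j-\nu,it}((m+1)x)\,W_{-\nu,it}(mx)\frac{dx}x .
\]
For fixed $k$, the integral of the absolute value is $O(m^{1-j})$, which justifies the interchange of sum and integral.

Write $e^{-x/2}=e^{-(m+1)x/2}e^{mx/2}$ and apply Parseval's formula with \eqref{mellinW}. The factors $\Gamma(\nu-s)$ cancel, leaving
\[
J_\nu(m)=\frac1{2\pi i}\int_{(-1/4)}\gamma(s)\gamma(j-1-s)\,m^{-s}(m+1)^{s+1-j}\,ds
\]
for both $\nu=0$ and $\nu=j$. Since $\gamma(s)$ is the Mellin transform of $2\sqrt x\,K_{2it}(2\sqrt x)$, a second application of Parseval's formula gives
\[
J_\nu(m)=2^{3-k}\sqrt{m(m+1)}\;\mc K_k(m),\qquad\mc K_k(m)=\int_0^\infty x^{k-1}K_{2it}(x\sqrt m)K_{2it}(x\sqrt{m+1})\,dx .
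\]
As $j$ is even, the inner product is a nonzero multiple of
\begin{equation}\label{series}
\sum_{m\ge1}\rho(m)\rho(m+1)\,\mc K_k(m).
\end{equation}
We have $|K_{2it}(x)|\le K_0(x)\le\sqrt{\pi/2x}\,e^{-x}$, and $K_{2it}(x)$ is asymptotic to the last expression as $x\to\infty$. So $|\mc K_k(m)|$ is at most
\[
\frac\pi2\,\Gamma(k-1)\,(m(m+1))^{-1/4}\big(\sqrt m+\sqrt{m+1}\big)^{1-k},
\]
and for fixed $m$ the number $\mc K_k(m)$ is asymptotic to this as $k\to\infty$. The $\rho(m)$ do not depend on $k$. If some product $\rho(m)\rho(m+1)$ is nonzero, then the first nonzero term dominates \eqref{series} for large $k$, and we are done.

Suppose that all these products vanish. Then the Fourier coefficient of $|v|^2$ of index $-1$ vanishes identically. By Lemma \ref{first}, $|v|^2$ is a constant plus a cuspidal function, so $\int_0^1|v(x+iy)|^2dx$ is independent of $y$. This integral tends to $0$ as $y\to\infty$. Hence $v=0$, a contradiction.
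\end{proof}

\section{The Non-Oscillating Term}

For $q_w$ as in Proposition \ref{general}, put
\[
\mathfrak m(w)=\lim_{\sigma\downarrow0}\sigma\int_0^\infty q_w(\tau)e^{-\sigma\tau}d\tau .
\]
Since $\delta_0(q_w)=0$ and $0$ is isolated in $\mc T$, formula \eqref{class} shows that the limit exists and is continuous in $w$. Thus $\mathfrak m$ is a tempered distribution supported in $[0,\infty)^3$.

\begin{proposition}\label{mean}
If $f_1,f_2,f_3$ are normalized Hecke eigenforms, then $\mathfrak m\ne0$.
\end{proposition}

\begin{proof}
Suppose that $\mathfrak m=0$. Let $F=\phi_1[W_1]\phi_2[W_2]\phi_3[W_3]$ with $W_i\in C_c^\infty((0,\infty))$. We claim that
\begin{equation}\label{vanish}
\int_0^\infty\wh F(0;y)\frac{dy}{\sqrt y}=0 .
\end{equation}
By a partition of unity we may assume that the support of $W_1\otimes W_2\otimes W_3$ either misses the plane $m=l+r$ or lies in the region $m>l$. In the first case $\wh F(0;y)=0$. In the second case the coupling factor is smooth and nonzero on the support. Since $\wh{\sE F}(n;y)=2\pi iny\wh F(n;y)$, there is then a $w\in C_c^\infty(\R^3)$ with $S^\pm_\kappa(X;w)=Z^\pm(\sE F;1/X)$. As $\mu(\sE F)=0$, Proposition \ref{half} gives $\mc D_0(\sE F)=\pm\mathfrak m(w)=0$. From $\sY\sE=\sE\sY-2\sH$ we get $\wh{\sY\sE F}(0;y)=-2y\partial_y\wh F(0;y)$. Integration by parts now gives \eqref{vanish}.

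Let $W_1$ and $W_2$ increase to $W^\circ$ through nonnegative functions. By Parseval's identity, $\phi_1[W_1]$ and $\phi_2[W_2]$ converge in $L^2$ on each closed horocycle, with norms bounded uniformly in $y$. Also $\phi_3[W_3]$ is bounded and rapidly decreasing. So \eqref{vanish} persists in the limit. With $V=y^kf_1\overline{f_2}-\mu(y^kf_1\overline{f_2})$, it reads
\[
\int_0^\infty\sum_{r\ge1}\alpha_3(r)W_3(ry)\,\wh V(-r;y)\frac{dy}{\sqrt y}=0 .
\]
Let $T_r$ be the Hecke operator, normalized so that $\wh{T_rV}(-1;y)=\sqrt r\,\wh V(-r;y/r)$. On the functions of mean zero in $L^2(\Gamma\backslash\mathbb H)$ its norm is $O(r^{1/4})$. So
\[
V^*=\sum_{r\ge1}A_3(r)r^{-3/2}\,T_rV
\]
converges absolutely in $L^2$. Replacing $y$ by $y/r$ in the $r$-th term above, we find that $\int W_3(y)\wh{V^*}(-1;y)y^{-1/2}dy=0$ for all $W_3$. By Lemma \ref{first}, the Eisenstein coefficient of $V^*$ vanishes almost everywhere. But this coefficient is
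\[
\frac{L(\frac32+it,f_3)L(\frac32-it,f_3)}{\zeta(3)}\,\big\langle y^kf_1\overline{f_2},E_0(\cdot,\thf+it)\big\rangle .
\]
The first factor never vanishes. The second is a gamma factor times the continuation of $\sum A_1(n)\overline{A_2(n)}n^{-s}$ to $s=\thf-it$, so it has isolated zeros. This is a contradiction.
\end{proof}

\section{Asymptotic Growth of the Triple Sums}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{A}]
Apply Proposition \ref{general} with $w=e^{-m-h-n}$, so that $X^{1/2}\mc E^\pm_\kappa(X)=q_w(\log X)$. The coefficients of $\Phi_\kappa$ are the numbers $\pm\delta_t(q_w)$, which decrease rapidly. Formula \eqref{explicit} is \eqref{class} combined with \eqref{ee}. The last assertion is \eqref{leading}, and it implies the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $t$ and $k$ as in Proposition \ref{nonzero}. The form $\beta_t$ is linear in $f_1$ and $f_3$ and antilinear in $f_2$. So there are normalized eigenforms with $\beta=\beta_t(f_1,f_2,f_3)\ne0$. Put $\beta'=\beta_t(f_3,f_2,f_1)$. If $\beta+2^{1/2-it}\beta'=0$, then
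\[
\beta'\ne0\qquad\text{and}\qquad\beta'+2^{1/2-it}\beta=(1-2^{1-2it})\beta'\ne0 .
\]
After interchanging $f_1$ and $f_3$ if necessary, the coefficient of $e^{it\tau}$ is therefore nonzero in both $\Phi_0$ and $\Phi_{k/2}$.

For eigenforms the sums are real, so the almost periodic function $\Phi_\kappa$ is real by Theorem \ref{A}. It is nonzero and has mean zero. Hence $\liminf\Phi_\kappa<0<\limsup\Phi_\kappa$ as $\tau\to\infty$, and Theorem \ref{A} gives the first assertion. The second follows in the same way for every triple at which the coefficient of $e^{it\tau}$ is nonzero. That coefficient is a nonzero polynomial in the real coordinates of $(f_1,f_2,f_3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The upper bound follows from Proposition \ref{general} and \eqref{leading}. The function $\mathbf x\mapsto\mathfrak m(w_{\mathbf x})$ is the Laplace transform of a tempered distribution supported in $[0,\infty)^3$, so it is holomorphic for $\re x_i>0$. By Proposition \ref{mean} and the injectivity of the Laplace transform it is not identically zero, and so neither is its restriction to $(0,\infty)^3$. If $\mathfrak m(w_{\mathbf x})\ne0$, then $q_{w_{\mathbf x}}(\tau)$ does not tend to $0$. This is the asserted lower bound.
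\end{proof}

\end{document}
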